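\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rank}{rank}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ovir}{\mathcal{O}^{\mathrm{virt}}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\epsilon}

\title{Boundary Divisors and K-Theoretic Quantum Serre Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

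\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of Yan's quantum Serre duality for genus-zero permutation-invariant quantum K-theory with level structure. It rests on one observation: tensoring the virtual structure sheaves with the ideal sheaf of a suitable boundary divisor only changes the input of the big $\J$-function. Neither the quantum Adams--Riemann--Roch theorem nor the adelic characterization is used. The proof applies to every vector bundle, primitive or not. It also shows how the sign in the duality must act on the Adams operations.
\end{abstract}

\noindent{\bf\small Keywords:} {\it\small quantum K-theory, quantum Serre duality, level structures, boundary divisors}

\section{Introduction}

\subsection{Background}
Quantum Serre duality compares two Gromov--Witten theories attached to a vector bundle $E$ on a smooth projective variety $X$. One is twisted by the Euler class of $E$ and models the zero locus of a section. The other is the theory of the total space of $E^\vee$. In cohomology the duality was found by Givental \cite{GiE} and proved in general by Coates and Givental \cite{CG}, as a consequence of their quantum Riemann--Roch theorem. For two-pointed quasimaps, Heath and Shoemaker \cite{HS} obtained it from Serre duality on the source curves.

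In quantum K-theory \cite{GiW,Lee}, Givental \cite{GiXI} deduced a duality for twistings of exponential form from his quantum Adams--Riemann--Roch theorem. The level structures of Ruan and Zhang \cite{RZ} are determinants and are not of that form. Yan \cite{Yan} proved that the $(\Eu,E)$-twisted theory of level $l$ corresponds to the $(\Eu^{-1},E^\vee)$-twisted theory of level $l+1$ when $E$ is \emph{primitive}, that is, an integral combination of line bundles in $K(X)$. Other bundles are treated there on flag varieties, by torus localization. Yan's proof writes the determinant as a limit of a ratio of Euler classes. It applies quantum Adams--Riemann--Roch and the $D_q$-invariance of the cone \cite{GiX}, and it constructs a chain of loop spaces in which the limit can be taken.

\subsection{Main theorems}
We derive the duality from the axioms of the virtual structure sheaf.

As in \cite{Yan}, let $P_1,\dots,P_n$ be line bundles whose first Chern classes form a basis of $H^2(X)$, with $d_i=-\langle c_1(P_i),d\rangle\ge0$ for effective $d$. A \emph{bundle} will mean a difference of algebraic vector bundles. For a bundle $E$ write $c_1(E)=\sum_i c_1(E)_i\,c_1(P_i)$ with integers $c_1(E)_i$. Let $\mu^{-1}$ be the character of the fiberwise $\CC^\times$-action on $E$. For an integer $l$ put
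\[
e(d)=\langle c_1(E),d\rangle=-\sum_i c_1(E)_i\,d_i,\qquad (Q')^d=\mu^{l\,e(d)}Q^d,\qquad (Q'')^d=\mu^{(l+1)e(d)}Q^d .
\]
The cones below are the images of the big $\J$-functions of the two theories. Their definitions are recalled in Section~\ref{statement}.

\begin{maintheorem}\label{A}
For every bundle $E$ and integer $l$, the map
\[
\sum_d (Q')^d J_d\ \longmapsto\ \Eu(\mu^{-1}E)\sum_d\prod_{i=1}^n\Big(Q_i'\,(-q^l)^{c_1(E)_i}\Big)^{d_i}J_d
\]
is a bijection from $\LL^{X,(\Eu,E,l)}$ onto $\LL^{X,(\Eu^{-1},E^\vee,l+1)}$ over $\CC[[\mu,Q']]$.
\end{maintheorem}

\begin{maintheorem}\label{B}
For every bundle $E$ and integer $l$, the map
\[
\sum_d (Q'')^d J_d\ \longmapsto\ \Eu(\mu E^\vee)\sum_d\prod_{i=1}^n\Big(Q_i''\,(-q^{l+1})^{c_1(E)_i}\Big)^{d_i}J_d
\]
is a bijection from $\LL^{X,(\Eu,E,l)}$ onto $\LL^{X,(\Eu^{-1},E^\vee,l+1)}$ over $\CC[[\mu^{-1},Q'']]$.
\end{maintheorem}

These are Theorems A and B of \cite{Yan}, without the primitivity hypothesis. We also prove the version that is rational in $\mu$, \cite[Theorem 2]{Yan}, as Theorem~\ref{root} below. We do not discuss the torus-equivariant variants.

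One point in the statements needs care. The big $\J$-function depends on the Adams operations of the coefficient ring, and $Q_i\mapsto-Q_i$ does not commute with $\Psi^k(Q_i)=Q_i^k$. We use these usual operations at even level, and carry them to odd level by the substitution in the theorems. Thus
\begin{equation}\label{adams}
\Psi^k(Q_i)=(-1)^{(k-1)\,l\,c_1(E)_i}\,Q_i^k\qquad\text{at level } l .
\end{equation}
This changes nothing when $c_1(E)$ is even. The convention is not stated in \cite{Yan}, where the duality is derived for signed determinants and the signs are moved into the Novikov variables at the end. It cannot be dropped. Section~\ref{sign} shows that the formula can fail if $\Psi^k(Q_i)=Q_i^k$ is imposed at both levels.

\subsection{Idea of proof}
By Serre duality, the two theories differ by replacing $\OO(-x_0)$ with $\omega(x_0)$ on the source curve, where $x_0$ is the distinguished marked point. Both line bundles have degree $-1$, so they are isomorphic on a smooth rational curve. In families they differ by a cotangent line and by boundary divisors. Our main tool, Proposition~\ref{key}, says that twisting by boundary divisors does not move the cone. We apply it once for the determinant and once for the Euler class, and Theorem~\ref{A} is the composition of the two results. A third application gives the version rational in $\mu$.

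The ingredients have precedents. Inclusion--exclusion on the boundary goes back to \cite{GiW,Lee}. Trading rational tails for unordered marked points, one degree at a time, is the pattern of quasimap wall-crossing, which Zhang and Zhou \cite{ZZ} established in K-theory with a master space. Parts (a) and (b) of Lemma~\ref{lines} are the divisor relations of Lee and Pandharipande \cite{LP}. Proposition~\ref{euler} is an instance of the principle that kappa classes shift the dilaton. This is due to Kabanov and Kimura \cite{KK} and, for exponential twistings in K-theory, to Givental \cite[Theorem 2]{GiXI}. Amini, Chou, Herr and Lee \cite{ACHL} prove related formulas for forgetting several permuted points, and also use fiber powers of the universal curve. Proposition~\ref{shift} is a form of Givental's $D_q$-invariance \cite{GiX}. We prove each of these statements in the form we need.

\section{Preliminaries}

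\subsection{The big $\J$-function}
Until Section~\ref{duality}, $\Lambda$ is a ring of power series over $\CC$ in finitely many variables, including $\mu,Q_1,\dots,Q_n$. The operation $\Psi^k$ raises each variable to the $k$-th power. Everything is completed at the maximal ideal $\Lambda_+$. The group $K(X)$ has complex coefficients, and topological classes are allowed as in \cite[\S4.1]{Lee}. Among $K(X)\otimes\Lambda$-valued functions of $q$, let $\K_+$ consist of the Laurent polynomials. Let $\K_-$ consist of the rational functions that vanish at $\infty$ and have poles only at roots of unity.

We write $V^{\boxtimes m}$ for the $S_m$-equivariant tensor power of a class $V$, with Koszul signs. On a scalar, a $k$-cycle has trace $\Psi^k$; see \cite{GiI}. Tensor powers are multiplicative in $V$. They commute with pull-back and, by the K\"unneth formula, with push-forward. They satisfy
\begin{equation}\label{binom}
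(V+W)^{\boxtimes m}=\sum_k\Ind_{S_{m-k}\times S_k}^{S_m}V^{\boxtimes(m-k)}\boxtimes W^{\boxtimes k},\qquad(-V)^{\boxtimes m}=(-1)^m\sgn\cdot V^{\boxtimes m}.
\end{equation}
The class $\Sym V=\sum_m(V^{\otimes m})^{S_m}$ turns sums into products, and $\Eu(V)=\Sym(-V^\vee)$.

Number the marked points of $\M_{0,m+1}(X,d)$ as $x_0,\dots,x_m$, with cotangent lines $L_j$. Let $\ev_*$ denote multiplication by $\Ovir$ followed by push-forward along $\ev_0$ from the quotient stack by the relevant permutations. For a system $A$ of $S_m$-equivariant classes on these spaces and an input $t\in\Lambda_+\K_+$, put
\[
\J^A(t)=1-q+t+\sum_{m,d}Q^d\,\ev_*\frac{A\cdot t(L)^{\boxtimes m}}{1-qL_0},
\]
where $t(L)^{\boxtimes m}$ inserts $\ev_j^*t(L_j)$ at $x_1,\dots,x_m$. The fraction may be expanded in powers of $q$, and its push-forward then sums to an element of $\K_-$. The image $\LL^A$ of $\J^A$ is therefore the graph of a continuous map $1-q+\Lambda_+\K_+\to\K_-$, and in particular it is closed. Adjoining a variable to $\Lambda$, or setting an adjoined variable equal to another one, commutes with $\J^A$.

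\subsection{Twistings}
Let $\pi$ be the projection of the universal curve and $\omega$ its relative dualizing sheaf. We use the same letter for a bundle $V$ on $X$ and its pull-back to the universal curve. Put
\[
R(V)=\pi_*\big(V(-x_0)\big)=\pi_*V-\ev_0^*V .
\]
This class has rank $\langle c_1(V),d\rangle$ and vanishes when $d=0$. Serre duality reads
\begin{equation}\label{serre}
\pi_*\big(V\otimes\omega(x_0)\big)=-R(V^\vee)^\vee .
\end{equation}
Let $\sdet=(-1)^{\rank}\det$. By a \emph{twisting} we mean a product $A$ of classes of the forms
\[
\Sym\big(\mu R(V)\big),\qquad\Sym\big(\mu R(V)^\vee\big),\qquad\sdet R(V),\qquad\mu^{d_1+\dots+d_n}.
\]
We use two standard properties.
\begin{itemize}
\item[(F)] The class $A\Ovir$ is pulled back under forgetting marked points other than $x_0$.
\item[(G)] Glue $k$ stable maps from a moduli space $M$, at their points $x_0$, to $k$ marked points other than $x_0$ of a stable map from $M'$. On the resulting boundary stratum $[(M'\times_{X^k}M^k)/S_k]$, the Gysin pull-back of $A\Ovir$ equals the Gysin pull-back of $A\Ovir_{M'}\boxtimes(A\Ovir_M)^{\boxtimes k}$ along the diagonal of $X^k$.
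\end{itemize}
For $\Ovir$ these are Lee's axioms \cite[Proposition 3 and \S\S3.2--3.4]{Lee}, applied to the quotient stacks. As for $A$, the class $R(V)$ is pulled back under forgetting points and is additive under gluing. Moreover, $\Sym$ and $\sdet$ take a sum of $k$ permuted copies of a class to a $k$-th tensor power. The sign in $\sdet$ is needed here, since the transposition acts on $\det(U\oplus U)$ by $(-1)^{\rank U}$.

From now on $A$ is a twisting.

\section{Twisting by Boundary Divisors}

\subsection{Line bundles attached to tails}
A node cuts a genus-zero curve $C$ into two halves. We call the half without $x_0$ a \emph{tail}. Let $\mathfrak M$ be the smooth stack of marked prestable curves with a degree attached to each component \cite[\S2]{Cos}. Its boundary has normal crossings, with one branch $D_T$ for each tail $T$.

Let $\eps(T)$ be an integer depending only on the degree of $T$ and on which of $x_1,\dots,x_m$ lie on it. We evaluate $\eps$ on the whole curve $C$ too, and define
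\[
\Theta(\eps)=(qL_0)^{-\eps(C)}\otimes\OO\Big(\sum_T\eps(T)D_T\Big),
\]
pulled back from $\mathfrak M$ to the space of stable maps. Then $\Theta(\eps+\eps')=\Theta(\eps)\Theta(\eps')$. For $j\ge1$ let $\delta_j(T)$ be $1$ if $x_j\in T$ and $0$ otherwise.

\begin{lemma}\label{lines}
Let $V$ be a bundle on $X$, and let $N$ be a line bundle on the universal curve for which $\deg N:T\mapsto\deg_TN$ is a function of the above kind. Then
\begin{itemize}
\item[(a)] $N|_{x_j}\cdot\Theta(\delta_j\deg N)=q^{-\deg_CN}\,N|_{x_0}$;
\item[(b)] $\Theta(\delta_j)=q^{-1}L_j$;
\item[(c)] $\det R(V)\cdot\Theta(\deg V)=q^{-\deg_CV}\det R(V^\vee)$.
\end{itemize}
The isomorphisms are canonical, hence compatible with permutations of the marked points.
\end{lemma}

\begin{proof}
Over $D_T$ the tail $T$ sweeps out a Cartier divisor $[T]$ in the universal curve of $\mathfrak M$. The bundle $\OO([T])$ has degree $-1$ on $T$, and degree $0$ on $C$ and on every other tail. Therefore
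\begin{equation}\label{trivial}
N\Big(\sum_T\deg_TN\cdot[T]-\deg_CN\cdot x_0\Big)
\end{equation}
has degree $0$ on every component, and is pulled back from the base. Equating its restrictions to $x_j$ and $x_0$ gives (a). The bundle $N=\omega(x_0)$ has $\deg N\equiv-1$ and is trivial along $x_0$, so (a) gives (b).

For this $N$, the bundle \eqref{trivial} also shows that $\OO(\sum_T[T]-x_0)=\omega(x_0)\otimes\pi^*L_0$. In (c) we may assume that $V$ is a vector bundle, and we may work on the stack of curves with a vector bundle, which is smooth over $\mathfrak M$. Consider the map
\[
R\pi_*V(-x_0)\longrightarrow R\pi_*V\Big(\sum_T[T]-x_0\Big)=L_0\otimes R\pi_*\big(V\otimes\omega(x_0)\big).
\]
It is an isomorphism over smooth curves. The order of its determinant along $D_T$ is the alternating length of its cone at the generic point \cite{KM}. There $T\cong\mathbb P^1$, and this length is $\chi(T,V\otimes\OO(-1))=\deg_TV$. By \eqref{serre}, the determinant of the target is $L_0^{\deg_CV}\det R(V^\vee)$. This proves (c).
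\end{proof}

\subsection{Invariance of the cone}
A \emph{weighted input} is a family $\bt=(t_w)$ of elements of $\K_+$, indexed by the monomials $w\ne1$ in the variables of $\Lambda$. An ordinary input is regarded as weighted by expanding it in monomials.

Attach a monomial $w_j\neq1$, its \emph{weight}, to each of $x_1,\dots,x_m$. The weight of a tail of degree $d$ is $Q^d$ times the weights of its marked points, and the weight of $C$ is defined in the same way. Let $M_w$ be the stack of all such stable maps of weight $w$, where points of equal weight are unordered. It carries the class $\bt(L)=\prod_j\ev_j^*t_{w_j}(L_j)$, a product of tensor powers. For an integer-valued function $\eps$ of the weight, put
\[
\J^A_\eps(\bt)=1-q+\sum_w w\left(t_w+\ev_*\frac{\Theta(\eps)\,A\,\bt(L)}{1-qL_0}\bigg|_{M_w}\right).
\]
By \eqref{binom}, $\J^A_0(\bt)=\J^A(\sum_w w\,t_w)$.

\begin{proposition}\label{key}
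For every $\eps$ and every $\bt$, the point $\J^A_\eps(\bt)$ lies on $\LL^A$.
\end{proposition}

\begin{proof}
Fix a monomial $a$, and let $\eps'$ be $\eps$ with its value at $a$ lowered by $1$. Let $\bt'$ be $\bt$ with $t_a$ replaced by $t_a-s$, where
\[
s(q)=\ev_*\big(\Theta(\eps)\,A\,\bt(L)\big)\big|_{M_a}\in\K_+ .
\]
We claim that
\begin{equation}\label{step}
\J^A_{\eps'}(\bt)=\J^A_\eps(\bt').
\end{equation}
By stability, a curve in $M_a$ has no tail and no marked point of weight $a$. So $\Theta(\eps')=qL_0\,\Theta(\eps)$ on $M_a$. Since $qL_0/(1-qL_0)=1/(1-qL_0)-1$, the terms of \eqref{step} with $w=a$ agree.

For $w\ne a$ we have $\Theta(\eps')=\Theta(\eps)\otimes\OO(-D)$, where $D$ is the union of the branches $D_T$ with $T$ of weight $a$. Two tails are disjoint or nested, and by stability properly nested tails have different weights. Hence tails of weight $a$ are disjoint. Let $\iota_k$ be the map from the stack of curves with an unordered set of $k$ such tails. Locally $\OO(-D)$ is the tensor product of the complexes $\OO\to\OO_{D_T}$, so
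\[
\OO(-D)=\sum_{k\ge0}(-1)^k\,\iota_{k*}\sgn .
\]
Over $M_w$, the source of $\iota_k$ is $[(M'\times_{X^k}M_a^k)/S_k]$. Here $M'$ parametrizes the curves in which the $k$ tails are replaced by marked points of weight $a$. The normal bundle at the $i$-th of these nodes is $(L_i\boxtimes L_0)^{-1}$. So $\Theta(\eps)$ restricts to $\Theta(\eps)$ on $M'$, times $\Theta(\eps)|_{q=L_i}$ on the $i$-th copy of $M_a$ for each $i$. Now use (G) and push forward along $M_a^k$. The $k$-th term becomes the correlator on $M'$ with the insertion
\[
(-1)^k\sgn\cdot s(L)^{\boxtimes k}=(-s(L))^{\boxtimes k}
\]
at the $k$ new points. By \eqref{binom}, summing over $k$ replaces $t_a$ by $t_a-s$. This proves \eqref{step}.

As $s$ does not depend on $t_a$, the map $\bt\mapsto\bt'$ is a bijection. Thus $\J^A_\eps$ and $\J^A_{\eps'}$ have the same image. By induction this image is $\LL^A$ whenever $\eps$ has finite support. Modulo a power of $\Lambda_+$ only finitely many values of $\eps$ matter, and $\LL^A$ is closed, so the general case follows.
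\end{proof}

\section{Three Transformations of the Cone}

For a bundle $V$, let $\partial_V$ be the additive function on monomials that sends $Q^d$ to $\langle c_1(V),d\rangle$ and the other variables to $0$. The operator $q^{\partial_V}$ multiplies $w$ by $q^{\partial_V(w)}$. As a function of a weighted tail,
\[
\partial_V=\deg V+\sum_j\partial_V(w_j)\,\delta_j .
\]

\subsection{Level structures}
\begin{proposition}\label{level}
For every bundle $V$, we have $q^{\partial_V}\LL^{A\sdet R(V)}=\LL^{A\sdet R(V^\vee)}$.
\end{proposition}

\begin{proof}
The ranks of $R(V)$ and $R(V^\vee)$ have the same parity. Lemma~\ref{lines}(b),(c) therefore gives, on $M_w$,
\[
\sdet R(V)\cdot\Theta(\partial_V)\cdot\prod_jL_j^{-\partial_V(w_j)}=q^{-\partial_V(w)}\sdet R(V^\vee).
\]
This says that $\J^{A\sdet R(V)}_{\partial_V}(q^{-\partial_V}t)=q^{-\partial_V}\J^{A\sdet R(V^\vee)}(t)$. Proposition~\ref{key} gives one inclusion, and exchanging $V$ with $V^\vee$ gives the other.
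\end{proof}

\subsection{Euler classes}
\begin{proposition}\label{euler}
Let $V$ be a bundle, let $x$ be a variable of $\Lambda$, and put $\kappa=R(V)+R(V^\vee)^\vee$. Then
\[
\Sym(xV)\cdot\LL^{A\Sym(x\kappa)}\subset\LL^A,
\]
with equality if $x=\mu$.
\end{proposition}

\begin{proof}
Put $G=\Sym(xV)$, and adjoin variables $u,v$. Let $\eps(u^iv^j)=-j$, and let $\eps$ vanish on all other monomials. By Proposition~\ref{key}, the inclusion follows from the identity
\begin{equation}\label{kappa}
\J^A_\eps(Gt+uV-vqV)\big|_{u=v=x}=G\cdot\J^{A\Sym(x\kappa)}(t).
\end{equation}
Call the points of weight $u$ or $v$ \emph{new}, and the others \emph{old}. We fix the degree $d$ and the old points $x_0,\dots,x_m$, and sum over the number $k$ of new points.

Suppose first that $(m,d)=(0,0)$. By Lemma~\ref{lines}(b), $\Theta(\eps)$ turns $L_i$ into the scalar $q$ at each point of weight $v$. So the new points carry $(x(1-q)V)^{\otimes k}$. Kapranov's birational morphism $\M_{0,k+1}\to\mathbb P(\CC^k/\CC)$ is $S_k$-equivariant and pulls $\OO(1)$ back to $L_0$ \cite{Kap}. As in \cite{GiI}, it gives the equality of $S_k$-characters
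\[
\chi\Big(\M_{0,k+1},\frac1{1-qL_0}\Big)=\Sym\big(q(\CC^k-1)\big)=(1-q)\Big(\frac1{1-q}\Big)^{\otimes k}\qquad(k\ge2).
\]
Together with $1-q+x(1-q)V$, these terms add up to $(1-q)G$.

For any other $(m,d)$, let $\rho_i$ be the map to $\mathcal C=\M_{0,m+2}(X,d)$ that forgets all new points except $x_i$. The usual comparison of cotangent lines gives $L_i=\rho_i^*L_{m+1}\otimes\OO(\sum D_T)$. The sum is over the tails of degree zero that contain $x_i$ and no old point. Hence $\Theta(\eps)$ turns $L_i$ into $\rho_i^*L_{m+1}$ at each point of weight $v$. The new points thus carry the pull-back of $W^{\boxtimes k}$, where
\[
W=x\,\ev_{m+1}^*V\cdot(1-L_{m+1}).
\]
If $(m,d)=(1,0)$, then $W=0$ and only the linear term $Gt$ remains.

In the remaining cases $\mathcal C$ is the universal curve over $B=\M_{0,m+1}(X,d)$, and $L_{m+1}=\omega(x_0+\dots+x_m)$. In particular, $W$ restricts to zero on the sections $x_0,\dots,x_m$. The $\rho_i$ form a map $\rho$ to the fiber power $\mathcal C^k$ over $B$. We make two observations about it.

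First, $\rho_*(A\Ovir)$ is the pull-back of $A\Ovir$ from $B$. This follows from (F) and $R\rho_*\OO=\OO$. To see the latter, add the new points one at a time. This factors $\rho$ into flat base changes of maps that contract rational trees in a family of curves.

Second, $L_0,\dots,L_m$ may be replaced by their pull-backs from $B$. They agree with these pull-backs away from the locus $\Delta\subset\mathcal C^k$ where some coordinate lies on one of the sections. After applying $\rho_*$, the replacement therefore changes each monomial in the $L_j$, multiplied by $\Ovir$, by an equivariant class supported on $\Delta$. Stratify $\Delta$ by the number of coordinates on the sections. The localization sequence shows that such a class is a sum of classes induced from the closed loci $\Delta_I$, $I\ne\emptyset$, where the coordinates in $I$ lie on the sections. On $\Delta_I$ the class $W^{\boxtimes k}$ vanishes equivariantly, since it has the factor $0^{\boxtimes I}$. So the replacement has no effect.

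We can now push forward to $B$. By the K\"unneth formula, the sum over $k$ multiplies the integrand on $B$ by $\Sym(\pi_*W)$. By \eqref{serre},
\[
\pi_*W=x\Big(\kappa+\ev_0^*V-\bigoplus_{j=1}^m\ev_j^*V\Big),\qquad\text{so}\qquad\Sym(\pi_*W)=\Sym(x\kappa)\cdot\ev_0^*G\cdot(G^{-1})^{\boxtimes m}.
\]
The last factor turns the input $Gt$ back into $t$. This proves \eqref{kappa}. For $x=\mu$, the reverse inclusion is the same statement for $-V$ and the twisting $A\Sym(\mu\kappa)$.
\end{proof}

\subsection{Difference operators}
The next result is not needed for Theorems~\ref{A} and~\ref{B}.

\begin{proposition}\label{shift}
For a line bundle $P$ on $X$, the operators $(1-\mu Pq^{-\partial_P})^{\pm1}$ preserve $\LL^A$.
\end{proposition}

\begin{proof}
Adjoin a variable $x$, and let $h(w)$ be its exponent in $w$. Let $\Phi$ be the operator that multiplies each monomial $w$ by $(Pq^{-\partial_P(w)})^{h(w)}$. The line bundle $N=P(\sum_j\partial_P(w_j)x_j)$ has $\deg N=\partial_P$. So Lemma~\ref{lines}(a) gives, on $M_w$,
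\[
\Theta(h\,\partial_P)\prod_j\big(\ev_j^*P\cdot L_j^{-\partial_P(w_j)}\big)^{h(w_j)}=\big(\ev_0^*P\cdot q^{-\partial_P(w)}\big)^{h(w)}.
\]
This says that $\J^A_{h\partial_P}(\Phi t)=\Phi\J^A(t)$, so $\Phi$ preserves $\LL^A$. Let $J\in\LL^A$ be independent of $x$. For $V=\mp\OO_X$ we have $\kappa=0$, and Proposition~\ref{euler} gives $(1-x)^{\pm1}J\in\LL^A$. Apply $\Phi$ and set $x=\mu$.
\end{proof}

\section{K-Theoretic Quantum Serre Duality}\label{duality}

\subsection{Statement}\label{statement}
The $(\Eu,E,l)$- and $(\Eu^{-1},E^\vee,l+1)$-twisted theories multiply $\Ovir$ by
\[
\Eu(\mu^{-1}\pi_*E)\det(\mu^{-1}\pi_*E)^{-l}\qquad\text{and}\qquad\Eu(\mu\,\pi_*(E^\vee))^{-1}\det(\mu\,\pi_*(E^\vee))^{-l-1}
\]
respectively. Their big $\J$-functions are formed with the correspondingly twisted Poincar\'e pairings. In our notation, this amounts to replacing $\pi_*E$ by $U=R(E)$ and $\pi_*(E^\vee)$ by $U'=R(E^\vee)$. The Adams operations are given by \eqref{adams} and $\Psi^k(\mu)=\mu^k$.

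Following \cite{Yan}, we now allow inputs that are rational in $q$. The loop space of Theorem~\ref{A} consists of the power series in $\mu,Q'$ with coefficients in $K(X)\otimes\CC(q)$. That of Theorem~\ref{B} uses $\mu^{-1},Q''$ instead. The loop space $\K(\mu)$ consists of the power series in $Q$ with coefficients in $K(X)\otimes\CC(\mu,q)$. In each of them, $\K_+$ consists of the series whose coefficients have no pole in $q$ at a root of unity. The inputs are the elements of $\K_+$ without constant term.

The correlators of such inputs are defined in \cite[\S3]{Yan} by Kawasaki's formula, which substitutes nilpotent classes into the Taylor series of $t$ at roots of unity. Hence, to any fixed order in the formal variables, they depend only on $t$ modulo $(1-q^r)^r\K_+$, for $r$ sufficiently divisible.

\begin{theorem}\label{root}
Suppose that $E^\vee=\sum_j\pm f_j$ in $K(X)$, with line bundles $f_j$. If $\sum_dQ^dJ_d$ lies on $\LL^{X,(\Eu,E,l)}\subset\K(\mu)$, then
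\[
\sum_d\prod_{i=1}^n\Big(Q_i(-q^l)^{c_1(E)_i}\Big)^{d_i}J_d\,\prod_j\left(\frac{1-\mu f_j}{1-\mu f_jq^{-\langle c_1(f_j),d\rangle}}\right)^{\pm1}
\]
lies on $\LL^{X,(\Eu^{-1},E^\vee,l+1)}\subset\K(\mu)$.
\end{theorem}

\subsection{Proofs of the theorems}
\emph{Step 1: Laurent polynomial inputs, expanded in $\mu$.} The ranks of $U$ and $U'$ are $e(d)$ and $-e(d)$, and $\Eu(\mu U')\sdet(\mu U')=\Sym(-\mu U')$. Therefore
\begin{align*}
Q^d\,\Eu(\mu^{-1}U)\det(\mu^{-1}U)^{-l}&=(-1)^{l\,e(d)}(Q')^d\,A_1,&A_1&=\Sym(-\mu U^\vee)\sdet(-lU),\\
Q^d\,\Eu(\mu U')^{-1}\det(\mu U')^{-l-1}&=(-1)^{(l+1)e(d)}(Q')^d\,A_2,&A_2&=\Sym(\mu U')\sdet(-lU').
\end{align*}
By \eqref{adams}, $\Psi^k$ raises the signed monomials on the right to the $k$-th power. Taking them as Novikov monomials, we identify the two cones with $\LL^{A_1}$ and $\LL^{A_2}$. The sign substitution in the theorems carries the first set of monomials to the second, so we rename both as $Q^d$. Theorem~\ref{A} now reads
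\begin{equation}\label{main}
\Eu(\mu^{-1}E)\,q^{-l\partial_E}\,\LL^{A_1}=\LL^{A_2}.
\end{equation}
By Proposition~\ref{level} with $V=-lE$, the operator $q^{-l\partial_E}$ replaces $\sdet(-lU)$ by $\sdet(-lU')$. Next apply Proposition~\ref{euler} with $V=-E^\vee$, so that $\kappa=-U'-U^\vee$. It shows that multiplication by $\Eu(\mu^{-1}E)=\Sym(-\mu E^\vee)$ replaces $\Sym(-\mu U^\vee)$ by $\Sym(\mu U')$. This proves \eqref{main}.

The operator $\Gamma$ of Theorem~\ref{root} is that of \eqref{main} followed by $\prod_j(1-\mu f_jq^{-\partial_{f_j}})^{\mp1}$. Proposition~\ref{shift} thus gives $\Gamma\LL^{A_1}=\LL^{A_2}$. The same proof applies when $A_1$ and $A_2$ are both multiplied by a power of $\mu^{d_1+\dots+d_n}$.

\medskip
\emph{Step 2: coefficients rational in $\mu$.} Let $t\in\K(\mu)$ be an input whose coefficients are Laurent polynomials in $q$. To check that $\Gamma\J^{A_1}(t)\in\LL^{A_2}$ to a given order in $Q$, we may assume that $t$ is a polynomial in $Q$. Rescale $Q_i\mapsto\mu^rQ_i$, which multiplies both twistings by $\mu^{r(d_1+\dots+d_n)}$. For large $r$, the expansion of $t$ at $\mu=0$ is an input to which Step 1 applies.

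Since $f_j-1$ is nilpotent, the only denominators involving $q$ in $\Gamma\J^{A_1}(t)$ are $q$, $1-\zeta q$ with $\zeta$ a root of unity, and $1-\mu q^k$. For such functions, expansion in $\mu$ respects the decomposition into $\K_+$ and $\K_-$. It also commutes with Taylor expansion at roots of unity, and hence with the correlators. Expansion is injective, so $\Gamma\J^{A_1}(t)\in\LL^{A_2}$ already in $\K(\mu)$.

\medskip
\emph{Step 3: inputs rational in $q$.} Let $\Gamma$ now be the operator of either Theorem~\ref{A} or Theorem~\ref{root}. It commutes with functions of $q$ and takes inputs to inputs. Work to a fixed order, and let $\phi=(1-q^r)^r$ with $r$ sufficiently divisible. The denominators of an input $t$ are prime to $\phi$. So $t=t_0+\phi\,t_1$, with a Laurent polynomial input $t_0$ and an input $t_1$. Adding $\phi$ times an input does not change the correlators of either theory. Hence
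\[
\Gamma\J^{A_1}(t)=\Gamma\J^{A_1}(t_0)+\phi\,\Gamma t_1\in\LL^{A_2}
\]
to the given order. The same argument applies to the inverse of the operator in \eqref{main}. This proves Theorems~\ref{A} and~\ref{root}.

\medskip
\emph{Step 4: Theorem~\ref{B}.} The replacement $(E,l,\mu)\mapsto(-E^\vee,-l-1,\mu^{-1})$ exchanges the two theories. It preserves $c_1(E)$, respects \eqref{adams}, and turns $Q'$ into $Q''$. It turns the map of Theorem~\ref{A} into the inverse of the map of Theorem~\ref{B}. So Theorem~\ref{B} follows from Theorem~\ref{A}.\qed

\subsection{The sign and the Adams operations}\label{sign}
Let $X$ be an elliptic curve, let $E=P_1$ have degree $-1$, and let $l=0$. Every genus-zero stable map is constant, so both twistings are trivial. The transposition acts by $-1$ on $L_0$ over $\M_{0,3}$. For a scalar input $\tau$, both big $\J$-functions therefore begin with
\[
1-q+\tau+\frac{\tau^2}{2(1-q)}+\frac{\Psi^2(\tau)}{2(1+q)}+\cdots .
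\]
Take $\tau=Q$ at level $0$. Modulo $\mu$, the map of Theorem~\ref{A} sends this point to
\[
1-q-Q+\frac{Q^2}{2(1-q)}+\frac{Q^2}{2(1+q)}+\cdots ,
\]
whose input is $-Q$. It can lie on the cone of level $1$ only if $\Psi^2(-Q)=Q^2$ there. This is what \eqref{adams} prescribes, whereas $\Psi^2(Q)=Q^2$ would give $-Q^2$.

\begin{thebibliography}{99}
\bibitem{ACHL} K.~Amini, Y.-C.~Chou, L.~Herr and Y.-P.~Lee. Permutation-equivariant string and dilaton equations in quantum K-theory. arXiv:2612.09614.
\bibitem{CG} T.~Coates and A.~Givental. Quantum Riemann--Roch, Lefschetz and Serre. \emph{Ann. of Math.} 165 (2007), 15--53.
\bibitem{Cos} K.~Costello. Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products. \emph{Ann. of Math.} 164 (2006), 561--601.
\bibitem{GiE} A.~Givental. Equivariant Gromov--Witten invariants. \emph{Int. Math. Res. Not.} 1996, 613--663.
\bibitem{GiW} A.~Givental. On the WDVV equation in quantum K-theory. \emph{Michigan Math. J.} 48 (2000), 295--304.
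\bibitem{GiI} A.~Givental. Permutation-equivariant quantum K-theory I. Definitions. Elementary K-theory of $\M_{0,n}/S_n$. arXiv:1508.02690.
\bibitem{GiX} A.~Givental. Permutation-equivariant quantum K-theory X. Quantum Hirzebruch--Riemann--Roch in genus 0. arXiv:1710.02376.
\bibitem{GiXI} A.~Givental. Permutation-equivariant quantum K-theory XI. Quantum Adams--Riemann--Roch. arXiv:1711.04201.
\bibitem{HS} L.~Heath and M.~Shoemaker. Quantum Serre duality for quasimaps. arXiv:2107.05751.
\bibitem{KK} A.~Kabanov and T.~Kimura. A change of coordinates on the large phase space of quantum cohomology. arXiv:math/9907096.
\bibitem{Kap} M.~Kapranov. Veronese curves and Grothendieck--Knudsen moduli space $\overline M_{0,n}$. \emph{J. Algebraic Geom.} 2 (1993), 239--262.
\bibitem{KM} F.~Knudsen and D.~Mumford. The projectivity of the moduli space of stable curves I. Preliminaries on ``det'' and ``Div''. \emph{Math. Scand.} 39 (1976), 19--55.
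\bibitem{Lee} Y.-P.~Lee. Quantum K-theory I. Foundations. \emph{Duke Math. J.} 121 (2004), 389--424.
\bibitem{LP} Y.-P.~Lee and R.~Pandharipande. A reconstruction theorem in quantum cohomology and quantum K-theory. \emph{Amer. J. Math.} 126 (2004), 1367--1379.
\bibitem{RZ} Y.~Ruan and M.~Zhang. The level structure in quantum K-theory and mock theta functions. arXiv:1804.06552.
\bibitem{Yan} X.~Yan. Loop space formalism and K-theoretic quantum Serre duality. arXiv:2401.03054.
\bibitem{ZZ} M.~Zhang and Y.~Zhou. K-theoretic quasimap wall-crossing. arXiv:2012.01401.
\end{thebibliography}

\end{document}
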